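\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sa}{\mathsf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cor}{\mathrm{Cor}}

\begin{document}

\title[Higher order commutator estimates]
{Sharp higher order commutator estimates for Riesz modulated energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derivatives of every order of a Riesz modulated energy along a transport
are bounded by the energy itself, with the optimal additive error and under the
optimal Sobolev regularity of the transport field. This settles the sub-Coulomb
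problem posed by Hess-Childs, Rosenzweig, and Serfaty. A localized estimate
with an explicit correction term is also proved.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field limits and fluctuations of Coulomb and Riesz gases are commonly
studied through a commutator estimate
\begin{equation}\label{eq:1.1}
|A_n[v]|\le C(v)\,(F_N+\text{error}).
\end{equation}
Here $v:\R^d\to\R^d$ is a Lipschitz vector field, $n\ge1$, and
\begin{align*}
F_N&=\frac12\iint_{x\ne y}g(x-y)\,df(x)\,df(y),\qquad
f=\mu_N-\mu,\quad \mu_N=\frac1N\sum_{i=1}^N\delta_{x_i},\\
A_n[v]&=\iint_{x\ne y}\nabla^n g(x-y):(v(x)-v(y))^{\otimes n}\,df(x)\,df(y),
\end{align*}
where $g(x)=|x|^{-s}/s$ for $s\ne0$ and $g(x)=-\log|x|$ for $s=0$.
Throughout the paper,
\[
d\ge1,\qquad -2<s<d,\qquad m=\frac{d-s}2,
\]
the points $x_i\in\R^d$ are distinct, and $\mu$ is a bounded probability
density with $\int_{|x|>1}|g|\,d\mu<\infty$. The quantity $F_N$ is the
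modulated energy, and $A_n[v]$ is the $n$-th derivative at $\tau=0$ of $2F_N$
when $f$ is pushed forward by $x\mapsto x+\tau v(x)$. Formally, $A_n[v]$ is the
quadratic form of an $n$-fold commutator of $v$ with $\nabla^nD^{-2m}$, where
$D=(-\Delta)^{1/2}$.

With $\lambda=(N\|\mu\|_{L^\infty})^{-1/d}$, the best possible right hand side
in \eqref{eq:1.1} is a multiple of
\begin{equation}\label{eq:1.2}
\cF_N=F_N-\frac{\log\lambda}{2N}\one_{s=0}+C_0\frac{\lambda^{-s}}N\one_{s\ge0},
\end{equation}
where $C_0=C_0(d,s)$ is a large constant. The error $\lambda^{-s}/N$ has order
$N^{s/d-1}$. It cannot be reduced, since this is the order of the minimum of the
remaining terms; see \cite[Section 1.1]{HRS1}.

Estimates of type \eqref{eq:1.1} originate in \cite{LS,S1,S2}. In the Coulomb and
super-Coulomb range $s\ge\max(0,d-2)$, Rosenzweig and Serfaty \cite{RS} obtained
the optimal error for all $n$, also in localized form. For $n\ge2$ their
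constants involve derivatives of $v$ beyond the first.

Less is known in the sub-Coulomb range $s<d-2$. Put
\[
\|v\|_*=\|\nabla v\|_{L^\infty}+[v],\qquad
[v]=\begin{cases}
\|D^mv\|_{L^p},\quad p=\dfrac d{m-1}=\dfrac{2d}{d-s-2},& s<d-2,\\[1ex]
0,& s\ge d-2,
\end{cases}
\]
where $D^mv$ is understood modulo polynomials. Nguyen, Rosenzweig, and Serfaty
\cite{NRS} proved \eqref{eq:1.1} for $n=1$ with $C(v)=C\|v\|_*$, but with an
error that is not optimal. Their method extends to $n\ge2$ with the same
drawback. Rosenzweig, Slep\v cev, and Wang adapted it to $s<0$, where no error
occurs; see the account in \cite{HRS2}. For $n=1$, Hess-Childs, Rosenzweig, and
Serfaty \cite{HRS1} reached the optimal error at the price of a stronger norm:
\begin{equation}\label{eq:1.3}
|A_1[v]|\le C\Big(\|\nabla v\|_{L^\infty}+\|D^{a/2}v\|_{L^{2d/(a-2)}}\Big)\cF_N,
\qquad 0\le s<d-2,\quad d<a<d+2.
\end{equation}
Their proof uses the Kato--Ponce estimates of Li \cite{Li}. In \cite{HRS2} the
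same authors showed, for $n=1$, that the order $m$ in $[v]$ cannot be lowered
within this family of scale invariant norms. They pointed out the gap between
\cite{NRS} and \eqref{eq:1.3}, and they posed the problem of a sharp estimate
for $n\ge2$ and $s<d-2$. We solve this problem and close the gap.

The starting point is an idea of Fujiwara, Georgiev, and Ozawa \cite{FGO}. To
extend the fractional Leibniz rule to high orders, they expand the symbol of a
low-high interaction by Taylor's formula and subtract the resulting correction
terms. The remainder gains as many powers of the ratio of the two frequencies as
one wishes, so derivatives can be moved from one factor to the other.

We apply this idea in physical space. The part of $A_n[v]$ with
$|x-y|\sim\ell$ is a sum of products of integrals of $f$ against functions of
the form $F(y/\ell,v(y)/\ell)$. Such a function interacts with the component of
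$f$ at each scale $r\le\ell$. The Lipschitz bound gains the factor $r/\ell$,
whereas the summation needs more than $(r/\ell)^m$. The sub-Coulomb range is
exactly the range $m>1$, and there the missing gain comes from correction terms.

\begin{Lemma}\label{Lemma:1.1}
Let $L\ge1$ be an integer, $\|F\|_{C^L(\R^{2d})}\le1$, $x\in\R^d$, and
$0<r\le\ell$. Let $P:\R^d\to\R^d$ be a polynomial of degree less than $L$ with
$|P-v(x)|\le Ar$ on $B(x,5r)$. Then there is a polynomial $\Pi$ of degree at most
$L^2$ such that
\[
\Big|F\Big(\frac y\ell,\frac{v(y)}\ell\Big)-\Pi(y)\Big|
\le C_{d,L,A}\bigg(\Big(\frac r\ell\Big)^L+\frac{|v(y)-P(y)|}\ell\bigg),
\qquad y\in B(x,5r).
\]
\end{Lemma}

In the first term all derivatives fall on $F$, and in the second all fall on a
single copy of $v$. No mixed terms remain, and for this reason all orders $n$ can
be treated together. Since the bound is pointwise, it can also be integrated
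against the point charges at the smallest scale $r=\lambda$. This gives the
optimal error.

Some notation is needed for the localized statement. Fix a nonnegative, radially
nonincreasing $\varphi\in C_c^\infty(B(0,1))$ of integral one. Let
$\varphi_t=t^{-d}\varphi(\cdot/t)$ and $\Phi=\varphi*\varphi$, and let $\Phi'\le0$
be the radial derivative of $\Phi$. As in \cite{HRS1}, we truncate $g$ by
removing the small scales from an integral representation:
\[
g_\varepsilon=g-k_\varepsilon,\qquad
k_\varepsilon(x)=c_*\int_0^\varepsilon t^{-s}\Phi(x/t)\frac{dt}t,\qquad
c_*^{-1}=-\int_0^\infty t^s\Phi'(t)\,dt>0.
\]
The function $g_\varepsilon$ is smooth and equals $g$ for $|x|\ge2\varepsilon$.

\begin{Definition}\label{Definition:1}
Let $f$ be a finite signed measure, $\Omega\subset\R^d$ an open set, and
$0<\varepsilon\le T\le\infty$. The local energy of $f$ is
\[
\cE_\varepsilon^T(f;\Omega)
=\int_\varepsilon^T\!\!\int_\Omega t^{2m}|\varphi_t*f|^2\,dx\,\frac{dt}t
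+\iint_{\Omega\times\Omega}w_\varepsilon(x-y)\,d|f|(x)\,d|f|(y),
\]
where $w_\varepsilon(z)=\varepsilon^{-s}\one_{|z|\le\varepsilon}
+|z|^{-s}\one_{0<|z|\le\varepsilon}$. We write
$\cE_\varepsilon(f)=\cE_\varepsilon^\infty(f;\R^d)$.
\end{Definition}

Let $f=\mu_N-\mu$, $s\ge0$, and $\varepsilon=\lambda$. By Lemma \ref{Lemma:2.3},
the local energies of disjoint sets add up to at most $C\cF_N$. In the double
integral, the diagonal and the terms containing $\mu$ contribute at most
$C|f|(\Omega)\lambda^{-s}/N$, which is the share of $\Omega$ in the optimal error.

Our two main theorems are the following.

\begin{Theorem}\label{Theorem:1.1}
Let $-2<s<d$. There is a constant $C$, depending only on $d$ and $s$, such that
\begin{equation}\label{eq:1.4}
|A_n[v]|\le C^n\,n!\,\|v\|_*^n\,\cF_N
\end{equation}
for all $n\ge1$, all $v$ with $\|v\|_*<\infty$, and all $N$, $x_1,\dots,x_N$,
$\mu$. For $n\ge2$, the factor $\|v\|_*^n$ may be replaced by
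$\|\nabla v\|_{L^\infty}^{n-2}\|v\|_*^2$.
\end{Theorem}

\begin{Theorem}\label{Theorem:1.2}
Let $-2<s<d$, $s\ne d-2$, $n\ge1$, and $L=\lfloor m\rfloor+1$. Suppose that
$\|v\|_*<\infty$, that $v$ vanishes outside $B(x_0,R)$, and that
$0<\varepsilon\le R$. With a constant $C_1=C_1(d)$, put
\[
\cE=\cE_\varepsilon^{C_1R}\big(f;B(x_0,C_1R)\big),\qquad h=g_R*f,\qquad
\Cor_n[v]=2\int\nabla^nh:v^{\otimes n}\,df.
\]
Then, with $C$ depending only on $d,s,n$,
\begin{align}
|A_n[v]-\Cor_n[v]|&\le C\|v\|_*^n\,\cE,\label{eq:1.5}\\
|\Cor_n[v]|&\le C\|v\|_*^n\,\cE^{1/2}
\sum_{j=n}^{n+L}R^{j+s/2}\|\nabla^jh\|_{L^\infty(B(x_0,2R))}.\label{eq:1.6}
\end{align}
\end{Theorem}

The energy $\cE$ depends only on the charges in $B(x_0,2C_1R)$. Distant charges
thus enter only through the smoothed potential $h$ near the support of $v$.
Theorem \ref{Theorem:1.2} does not cover $s=d-2$, for which we refer to the
localized estimates of \cite{RS}.

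Theorem \ref{Theorem:1.1} has three consequences. First, the modulated energy is
analytic along a transport, with a radius of convergence independent of $N$.

\begin{Corollary}\label{Corollary:1.1}
Let $F_N(\tau)$ be the modulated energy of the push-forward of $f$ by
$x\mapsto x+\tau v(x)$. There is $C=C(d,s)$ such that, for $C|\tau|\|v\|_*\le1$
and all $k\ge1$,
\[
\bigg|F_N(\tau)-F_N-\frac12\sum_{n=1}^{k-1}\frac{\tau^n}{n!}A_n[v]\bigg|
\le(C|\tau|\|v\|_*)^k\,\cF_N.
\]
\end{Corollary}

Second, the optimal error holds for the sub-Coulomb mean-field velocity of any
bounded density. For comparison, the norm in \eqref{eq:1.3} of $\nabla g*\mu$
involves derivatives of $\mu$ of positive order as soon as $s\ge d/2-1$.

\begin{Corollary}\label{Corollary:1.2}
Let $0\le s<d-2$ and $v=Q\nabla g*\mu$, where $Q$ is a constant matrix with
$|Q|\le1$. Then
$|A_n[v]|\le C^nn!\,\|\mu\|_{L^\infty}^{n(s+2)/d}\cF_N$ for all $n\ge1$, with
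$C=C(d,s)$.
\end{Corollary}

Third, for $s\ge d-2$ the dependence on $v$ is determined exactly.

\begin{Corollary}\label{Corollary:1.3}
Let $d-2\le s<d$ and let $v$ be Lipschitz. Let $c_n(v)$ be the least constant
such that $|A_n[v]|\le c_n(v)\cF_N$ for all $N$, $x_1,\dots,x_N$, $\mu$. Then,
with $C=C(d,s)$,
\[
C^{-1}\|\nabla v\|_{L^\infty}\le\sup_{n\ge1}\Big(\frac{c_n(v)}{n!}\Big)^{1/n}
\le C\|\nabla v\|_{L^\infty}.
\]
\end{Corollary}

Section \ref{section:2} contains the estimates for the energy and for the
approximation of $v$ by polynomials. The statements above are proved in Section
\ref{section:3}.

\section{Preliminaries}\label{section:2}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$ and $s$. The
letters $\ell,r,\rho$ denote elements of $2^\Z$, and $M$ is the
Hardy--Littlewood maximal operator. We fix an even function
$\eta\in C_c^\infty(B(0,1);[0,1])$ with $\eta=1$ on $B(0,1/2)$.

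For real $z\ne0$, the function $g(z+w)$ extends holomorphically to a neighborhood
of $\{w\in\mathbb C^d:|w|\le|z|/4\}$, and $|g(z+w)-g(z)|\lesssim|z|^{-s}$ on this
set. Cauchy's inequality gives
\begin{equation}\label{eq:2.1}
|\nabla^ng(z):a^{\otimes n}|\lesssim4^nn!\,|a|^n|z|^{-s-n},\qquad n\ge1.
\end{equation}
In particular, the integrals $A_n[v]$ converge absolutely.

Lemmas \ref{Lemma:2.1} and \ref{Lemma:2.3} are versions of the truncation and
coercivity results of \cite{HRS1}. We include the proofs because our profile
$\Phi$ has compact support.

\begin{Lemma}\label{Lemma:2.1}
The function $k_\varepsilon$ is nonnegative, vanishes for $|x|\ge2\varepsilon$,
and satisfies $\int k_\varepsilon\lesssim\varepsilon^{d-s}$. The function
$g_\varepsilon$ extends smoothly to $\R^d$, and
$g_\varepsilon(x)=\varepsilon^{-s}g_1(x/\varepsilon)-\one_{s=0}\log\varepsilon$.
For $f=\mu_N-\mu$,
\begin{equation}\label{eq:2.2}
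\iint g_\varepsilon(x-y)\,df\,df
=c_*\int_\varepsilon^\infty t^{2m}\|\varphi_t*f\|_{L^2}^2\frac{dt}t.
\end{equation}
\end{Lemma}

\begin{proof}
The properties of $k_\varepsilon$ and the scaling relation follow from the
definition. By the choice of $c_*$, the radial functions $g_\varepsilon$ and
\[
c_*\int_\varepsilon^\infty t^{-s}\big(\Phi(x/t)-\Phi(0)\big)\frac{dt}t
\]
have the same radial derivative for $x\neq0$, so they differ by a constant. The
integral is smooth in $x$, because $\nabla\Phi(0)=0$ and $s>-2$. Its integrand has
a fixed sign. Hence Fubini's theorem, $\int df=0$, and
$\iint\Phi((x-y)/t)\,df\,df=t^d\|\varphi_t*f\|_{L^2}^2$ give \eqref{eq:2.2}.
\end{proof}

\begin{Lemma}\label{Lemma:2.2}
For a finite positive measure $\nu$, $\varepsilon>0$, and $A\ge1$,
\[
\iint_{|x-y|\le A\varepsilon}d\nu\,d\nu
+\varepsilon^{-d}\int\nu(B(x,A\varepsilon))^2\,dx
\le C_{d,A}\iint_{|x-y|\le\varepsilon}d\nu\,d\nu.
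\]
\end{Lemma}

\begin{proof}
Tile $\R^d$ by cubes $I$ of diameter $\varepsilon$. By the Cauchy--Schwarz
inequality the left hand side is at most $C_{d,A}\sum_I\nu(I)^2$, and this sum
does not exceed the integral on the right.
\end{proof}

\begin{Lemma}\label{Lemma:2.3}
Let $f=\mu_N-\mu$. If $s\ge0$ and $C_0$ in \eqref{eq:1.2} is large enough, then
$\cE_\lambda(f)\lesssim\cF_N$. If $s<0$, then
$\lim_{\varepsilon\to0}\cE_\varepsilon(f)=2\cF_N/c_*$.
\end{Lemma}

\begin{proof}
Let $s\ge0$. Since $k_\lambda\ge0$ and
$\|\mu\|_{L^\infty}\lambda^{d-s}=\lambda^{-s}/N$,
\[
2F_N\ge\iint g_\lambda(x-y)\,df\,df-\frac{g_\lambda(0)}N
+\frac1{N^2}\sum_{i\ne j}k_\lambda(x_i-x_j)-C\frac{\lambda^{-s}}N.
\]
For large $C_0$, Lemma \ref{Lemma:2.1} therefore yields
\begin{equation}\label{eq:2.3}
\int_\lambda^\infty t^{2m}\|\varphi_t*f\|_{L^2}^2\frac{dt}t
+\frac1{N^2}\sum_{i\ne j}k_\lambda(x_i-x_j)+\frac{\lambda^{-s}}N\lesssim\cF_N.
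\end{equation}
Choose $\delta\in(0,1)$ with $\Phi\ge\Phi(0)/2$ on $B(0,2\delta)$. Integration over
$|z|/(2\delta)<t<|z|/\delta$ shows that
$k_\lambda(z)\gtrsim|z|^{-s}\gtrsim w_\lambda(z)$ for $0<|z|\le\delta\lambda$.
Hence \eqref{eq:2.3} controls the integral of $w_\lambda(x-y)$ against
$\mu_N\otimes\mu_N$ over $|x-y|\le\delta\lambda$, including the diagonal. For
$|z|>\delta\lambda$ we have $w_\lambda(z)\lesssim\lambda^{-s}$, and Lemma
\ref{Lemma:2.2} reduces this region to the previous one. The terms containing
$\mu$ are at most $3\|\mu\|_{L^\infty}\int w_\lambda\lesssim\lambda^{-s}/N$.

If $s<0$, then $g(0)=0$, and $k_\varepsilon$ and $w_\varepsilon$ tend to zero
uniformly. The claim follows from \eqref{eq:2.2}.
\end{proof}

Fix $\Psi\in\mathcal S$, real and even, with $\widehat\Psi\in C_c^\infty$ and
$\widehat\Psi=1$ near the origin. Let $S_rv=\Psi_r*v$ and $v_r=S_rv-S_{2r}v$, where
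$\Psi_r=r^{-d}\Psi(\cdot/r)$. We use the Littlewood--Paley, Fefferman--Stein, and
Hardy--Littlewood--Sobolev inequalities in the following form.

\begin{Lemma}[\cite{FS}, {\cite[Chapters IV and V]{St}}]\label{Lemma:2.4}
Let $-2<s<d-2$, so that $2<p<\infty$. Define $p_1$ by
$1/p_1=1/2+1/p=1-(s+2)/(2d)$. Then
\begin{align}
\Big\|\Big(\sum_\rho\rho^{-2m}(Mv_\rho)^2\Big)^{1/2}\Big\|_{L^p}
&\lesssim\|D^mv\|_{L^p},\label{eq:2.4}\\
\iint\frac{|H(x)H(y)|}{|x-y|^{s+2}}\,dx\,dy&\lesssim\|H\|_{L^{p_1}}^2.\label{eq:2.5}
\end{align}
\end{Lemma}

The next lemma supplies the polynomials $P$ for Lemma \ref{Lemma:1.1}. It is close
to Dorronsoro's characterization of potential spaces \cite{Do}. We need mean
errors at all scales, but a uniform error only at one scale.

\begin{Lemma}\label{Lemma:2.5}
Let $-2<s<d-2$, $L=\lfloor m\rfloor+1$, and $\|\nabla v\|_{L^\infty}\le1$. Let
$P_{x,r}$ be the Taylor polynomial of $S_rv$ at $x$ of degree $L-1$, and put
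\[
\omega_r(x)=r^{-d}\int_{B(x,5r)}|v-P_{x,r}|\,dy,\qquad
\omega_*(x)=\sup_{B(x,5)}|v-P_{x,1}|.
\]
Then $|P_{x,r}-v(x)|\lesssim r$ on $B(x,5r)$, and
\begin{equation}\label{eq:2.6}
\Big\|\Big(\omega_*^2+\sum_{r\ge1}r^{-2m}\omega_r^2\Big)^{1/2}\Big\|_{L^p}\lesssim[v].
\end{equation}
\end{Lemma}

\begin{proof}
The Lipschitz bound gives $|v-S_rv|\lesssim r$ and
$|\nabla^jS_rv|\lesssim r^{1-j}$ for $1\le j\le L$. This proves the first claim.
Since $L\ge2$, it also shows that
\[
v-S_rv=\sum_{\rho<r}v_\rho,\qquad \nabla^LS_rv=\sum_{\rho\ge r}\nabla^Lv_\rho,
\]
with uniform convergence. Each $v_\rho$ is reproduced by convolution with a fixed
Schwartz function dilated to scale $\rho$. Therefore
\begin{equation}\label{eq:2.7}
|\nabla^jv_\rho(y)|\lesssim\rho^{-j}Mv_\rho(x),\qquad |x-y|\le5\rho,\quad0\le j\le L.
\end{equation}
By Taylor's formula, for $y\in B(x,5r)$,
\begin{equation}\label{eq:2.8}
|v(y)-P_{x,r}(y)|\lesssim\sum_{\rho<r}|v_\rho(y)|
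+\sum_{\rho\ge r}\Big(\frac r\rho\Big)^LMv_\rho(x).
\end{equation}
Averaging in $y$, we get
\[
r^{-m}\omega_r\lesssim\sum_\rho
\min\Big\{\Big(\frac\rho r\Big)^m,\Big(\frac r\rho\Big)^{L-m}\Big\}\rho^{-m}Mv_\rho.
\]
As $0<m<L$, Young's inequality for sequences and \eqref{eq:2.4} bound the sum in
\eqref{eq:2.6}.

It remains to treat $\omega_*$. For $\rho<1$, we average the $p$-th power of
\eqref{eq:2.7} over a ball of radius $\rho$ about $y$ and obtain
\[
\sup_{y\in B(x,5)}|v_\rho(y)|^p\lesssim\rho^{-d}\int_{B(x,6)}(Mv_\rho)^p.
\]
By \eqref{eq:2.4}, $\|Mv_\rho\|_{L^p}\lesssim\rho^m[v]$. Since $m-d/p=1$,
inequality \eqref{eq:2.8} with $r=1$ gives
\[
\|\omega_*\|_{L^p}\lesssim\Big(\sum_{\rho<1}\rho+\sum_{\rho\ge1}\rho^{m-L}\Big)[v]
\lesssim[v].\qedhere
\]
\end{proof}

\section{Proofs of Lemma \ref{Lemma:1.1}, Theorems \ref{Theorem:1.1} and
\ref{Theorem:1.2}, and Corollaries \ref{Corollary:1.1}--\ref{Corollary:1.3}}
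\label{section:3}

\begin{proof}[Proof of Lemma \ref{Lemma:1.1}]
Let $Y(y)=(y,P(y))/\ell$ and $Y_0=(x,v(x))/\ell$. Replacing $v(y)$ by $P(y)$ changes
the value of $F$ by at most $C|v(y)-P(y)|/\ell$. Let $T$ be the Taylor polynomial
of $F$ at $Y_0$ of degree $L-1$. On $B(x,5r)$ we have $|Y-Y_0|\le(5+A)r/\ell$, and
hence $|F(Y)-T(Y)|\le C(r/\ell)^L$. The polynomial $\Pi=T\circ Y$ has degree at most
$L^2$.
\end{proof}

We may always take the truncation scale equal to one. Indeed, push $f$ forward by
$x\mapsto x/\varepsilon$ and replace $v$ by $v(\varepsilon\,\cdot)/\varepsilon$.
This preserves $\|\nabla v\|_{L^\infty}$ and $[v]$. It multiplies $A_n[v]$,
$\Cor_n[v]$, the local energies, and the right hand side of \eqref{eq:1.6} by
$\varepsilon^s$, once all lengths are divided by $\varepsilon$.

In the next two lemmas, $s\ne d-2$, $L=\lfloor m\rfloor+1$,
$\|\nabla v\|_{L^\infty}\le1$, and $f$ is any finite signed measure. Put
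$\kappa=\sqrt d+2$. For $\ell\ge1$ and $q\in\ell\Z^d$, let
\[
Z_{\ell,q}(x)=\Big(\frac{x-q}\ell,\frac{v(x)-v(q)}\ell\Big)\in\R^{2d},\qquad
B_{\ell,q}=B(q,(2\kappa+5)\ell).
\]
Given an open set $\Omega$ and $\ell_0\in[1,\infty]$, let $\cQ$ be the set of pairs
$(\ell,q)$ with $\ell\le\ell_0$ and $B_{\ell,q}\subset\Omega$. Write
$E=\cE_1^{2\ell_0}(f;\Omega)$. The following lemma is the main step.

\begin{Lemma}\label{Lemma:3.1}
Let $F\in C^L(\R^{2d})$ satisfy $F(z,a)=0$ for $|z|\ge2\kappa$. Then
\[
\sum_{(\ell,q)\in\cQ}\ell^{-s}\Big|\int F\circ Z_{\ell,q}\,df\Big|^2
\lesssim\|F\|_{C^L}^2(1+[v])^2E.
\]
\end{Lemma}

\begin{proof}
Assume $\|F\|_{C^L}\le1$. Choose a polynomial $\gamma$ with $\int_1^2\gamma=1$ and
$\int_1^2t^j\gamma(t)\,dt=0$ for $1\le j\le L^2$. Put
\[
\psi=\int_1^2\gamma(t)\varphi_t\,dt,\qquad\psi_r=r^{-d}\psi(\cdot/r).
\]
The function $\psi_r$ is even and supported in $B(0,2r)$, and $\psi_r*\Pi=\Pi$ for
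all polynomials of degree at most $L^2$. Define
\[
f_r=\one_{r\le\ell_0}\one_\Omega|\psi_r*f|\quad(r\ge1),\qquad
f_*(x)=|f|(\Omega\cap B(x,1)).
\]
Since $|\psi_r*f|^2\lesssim\int_r^{2r}|\varphi_t*f|^2\,dt/t$, Definition
\ref{Definition:1} and Lemma \ref{Lemma:2.2} give
\begin{equation}\label{eq:3.1}
\|f_*\|_{L^2}^2+\sum_{r\ge1}r^{2m}\|f_r\|_{L^2}^2\lesssim E.
\end{equation}

Fix $(\ell,q)\in\cQ$ and decompose $u=F\circ Z_{\ell,q}$ as
\begin{equation}\label{eq:3.2}
u=(u-\psi*\psi*u)+\sum_{1\le r<\ell}(\psi_r+\psi_{2r})*(\psi_r-\psi_{2r})*u
+\psi_\ell*\psi_\ell*u.
\end{equation}
Suppose first that $m>1$. We apply Lemma \ref{Lemma:1.1} to a translate of $F$,
with the polynomial $P_{x,r}$ of Lemma \ref{Lemma:2.5}. The correction $\Pi$
satisfies $(\psi_r-\psi_{2r})*\Pi=0$ and $\Pi-\psi*\psi*\Pi=0$. Hence, for all $x$ and
$1\le r<\ell$,
\begin{equation}\label{eq:3.3}
|(\psi_r-\psi_{2r})*u(x)|\lesssim\Big(\frac r\ell\Big)^L+\frac{\omega_r(x)}\ell,
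\qquad
\sup_{B(x,1)}|u-\psi*\psi*u|\lesssim\frac1{\ell^L}+\frac{\omega_*(x)}\ell.
\end{equation}
If $m<1$, then $L=1$ and $|\nabla u|\lesssim1/\ell$, so \eqref{eq:3.3} holds with
$\omega_r=\omega_*=0$. In both cases $|\psi_\ell*u|\lesssim1$. This function and the
left hand sides in \eqref{eq:3.3} vanish for $x\notin B_{\ell,q}$.

We now integrate \eqref{eq:3.2} against $f$. For the first term
$W=u-\psi*\psi*u$, which is supported in $\Omega$, we use
\[
\int|W|\,d|f|=\frac1{|B(0,1)|}\int\!\!\int_{B(x,1)}|W|\,d|f|\,dx.
\]
In the other terms we move the first convolution onto $f$. The result is
\begin{equation}\label{eq:3.4}
\Big|\int u\,df\Big|\lesssim\int_{B_{\ell,q}}\Big(H_\ell+\frac H\ell\Big)\,dx,
\end{equation}
where
\[
H_\ell=\frac{f_*}{\ell^L}+\sum_{1\le r\le\ell}\Big(\frac r\ell\Big)^Lf_r,\qquad
H=\omega_*f_*+\sum_{r\ge1}\omega_r(f_r+f_{2r}).
\]

For fixed $\ell$ the balls $B_{\ell,q}$ have bounded overlap. By the Cauchy--Schwarz
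inequality and $d-s=2m$,
\begin{align*}
\sum_{\cQ}\ell^{-s}\Big(\int_{B_{\ell,q}}H_\ell\Big)^2
&\lesssim\sum_{\ell\ge1}\ell^{2m}\|H_\ell\|_{L^2}^2\\
&\le\sum_{\ell\ge1}\Big(\ell^{m-L}\|f_*\|_{L^2}
+\sum_{1\le r\le\ell}\Big(\frac r\ell\Big)^{L-m}r^m\|f_r\|_{L^2}\Big)^2\lesssim E.
\end{align*}
The last step uses $L>m$, Young's inequality, and \eqref{eq:3.1}. If $m<1$, then
$H=0$ and the lemma is proved.

If $m>1$, then the Cauchy--Schwarz inequality in $r$, H\"older's inequality,
\eqref{eq:2.6}, and \eqref{eq:3.1} give $\|H\|_{L^{p_1}}\lesssim[v]E^{1/2}$. Since
$s+2>0$,
\[
\sum_{\ell,q}\ell^{-s-2}\one_{B_{\ell,q}}(x)\one_{B_{\ell,q}}(y)\lesssim|x-y|^{-s-2}.
\]
By \eqref{eq:2.5}, it follows that
$\sum_\cQ\ell^{-s-2}(\int_{B_{\ell,q}}H)^2\lesssim[v]^2E$. Together with
\eqref{eq:3.4}, this proves the lemma.
\end{proof}

To pass to quadratic forms, we separate the variables by Fourier series, following
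Coifman and Meyer \cite{CM}.

\begin{Lemma}\label{Lemma:3.2}
Let $G(z,a,z',a')$ be smooth on $\R^{4d}$ and vanish unless $|z|,|z'|\le\kappa$.
Suppose that its derivatives of order at most $J=2L+4d+1$ are bounded by $\Gamma$
for $|a|,|a'|\le2\kappa$. Then
\[
\sum_{(\ell,q)\in\cQ}\ell^{-s}
\Big|\iint G\big(Z_{\ell,q}(x),Z_{\ell,q}(y)\big)\,df(x)\,df(y)\Big|
\lesssim\Gamma(1+[v])^2E.
\]
\end{Lemma}

\begin{proof}
Let $\chi=\eta(\cdot/(2\kappa))$. Expand $\chi(a)\chi(a')G$ in a Fourier series on
$[-4\kappa,4\kappa]^{4d}$ and multiply the series by $\chi(z)\chi(z')$. For
$|a|\le|z|$ and $|a'|\le|z'|$ we obtain
\[
G(z,a,z',a')=\sum_{j,k\in\Z^{2d}}c_{jk}F_j(z,a)F_k(z',a'),\qquad
F_j(z,a)=\chi(z)e^{i\pi j\cdot(z,a)/(4\kappa)}.
\]
Here $|c_{jk}|\lesssim\Gamma(1+|j|+|k|)^{-J}$ and $\|F_j\|_{C^L}\lesssim(1+|j|)^L$.
Since $\|\nabla v\|_{L^\infty}\le1$, every value $(z,a)$ of $Z_{\ell,q}$ satisfies
$|a|\le|z|$. The Cauchy--Schwarz inequality in $(\ell,q)$ and Lemma \ref{Lemma:3.1}
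thus bound the sum in the statement by a constant times
\[
\Gamma(1+[v])^2E\sum_{j,k}(1+|j|+|k|)^{2L-J}.
\]
The last series converges because $J-2L>4d$.
\end{proof}

For $s=d-2$ the kernel in \eqref{eq:2.5} is not locally integrable, and we argue
differently. The transported kernel is then the fundamental solution of an operator
in divergence form. We let the coefficients depend on a complex parameter, a device
familiar from the theory of Calder\'on commutators \cite{CMM}, and use a variant of
Newton's theorem to remove the singularities.

\begin{Lemma}\label{Lemma:3.3}
Let $s=d-2$, $\|\nabla v\|_{L^\infty}\le1$, and $f=\mu_N-\mu$ with $\mu$ compactly
supported. Then $|A_n[v]|\le C^nn!\,\cE_1(f)$ for all $n\ge1$, with $C=C(d)$.
\end{Lemma}

\begin{proof}
Write $E=\cE_1(f)$, and let $\nabla v$ be the Jacobian matrix. For $\tau\in\mathbb C$
with $|\tau|\le\tau_0$, put
\begin{align*}
G(x,y)&=g\big(x-y+\tau(v(x)-v(y))\big),\\
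\sa&=\det(I+\tau\nabla v)\,(I+\tau\nabla v)^{-1}(I+\tau\nabla v)^{-T}.
\end{align*}
The matrix $\sa$ is symmetric. We fix $\tau_0=\tau_0(d)\le1/8$ so that $|\sa-I|\le1/2$
in operator norm. The dot product below is bilinear. We have
\[
|G(x,y)-g(x-y)|\lesssim|x-y|^{-s},\qquad|\nabla_xG(x,y)|\lesssim|x-y|^{1-d}.
\]
Let $c_d>0$ be given by $-\Delta g=c_d\delta_0$. For compactly supported Lipschitz $u$,
\begin{equation}\label{eq:3.5}
\int\sa\nabla G(\cdot,y)\cdot\nabla u\,dx=c_du(y).
\end{equation}
For real $\tau$ this follows from the bi-Lipschitz change of variables
$x\mapsto x+\tau v(x)$. It extends to complex $\tau$ by analyticity.

Define
\[
G^\flat(x,y)=g_1(x-y)+(1-\eta(x-y))\big(G(x,y)-g(x-y)\big),\qquad
W_y=G(\cdot,y)-G^\flat(\cdot,y).
\]
Then $|\nabla_xG^\flat|\lesssim1$. The function $W_y\in W^{1,1}$ vanishes outside
$B(y,2)$, and $\|\nabla W_y\|_{L^1}\lesssim1$. By \eqref{eq:3.5},
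\begin{equation}\label{eq:3.6}
\int\sa\nabla G^\flat(\cdot,y)\cdot\nabla u\,dx
=c_du(y)-\int\sa\nabla W_y\cdot\nabla u\,dx.
\end{equation}
Let $U=\int G^\flat(\cdot,y)\,df(y)$, which is Lipschitz. Since $f$ has compact support
and total mass zero, $U=O(|x|^{1-d})$ and $\nabla U=O(|x|^{-d})$ at infinity. Hence
$\nabla(\eta(\cdot/T)U)\to\nabla U$ in $L^2$ as $T\to\infty$. After integration against
$df(y)$, we may therefore use $U$ and $\overline U$ as test functions.

The choice $u=U$ gives
\[
\int\sa\nabla U\cdot\nabla U\,dx=c_d\iint G^\flat\,df\,df
-\iint\Big(\int\sa\nabla W_y\cdot\nabla G^\flat(\cdot,y')\,dx\Big)\,df(y)\,df(y').
\]
The inner integral is uniformly bounded. It vanishes if $|y-y'|>4$, because then
$\sa\nabla G^\flat(\cdot,y')=\sa\nabla G(\cdot,y')$ is bounded and divergence free near
the support of $W_y$. By Lemma \ref{Lemma:2.2},
\begin{equation}\label{eq:3.7}
\Big|\int\sa\nabla U\cdot\nabla U\,dx-c_d\iint G^\flat\,df\,df\Big|\lesssim E.
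\end{equation}
At $\tau=0$ the function $U$ equals $U_0=g_1*f$. Thus \eqref{eq:3.7} and \eqref{eq:2.2}
imply $\|\nabla U_0\|_{L^2}^2\lesssim E$.

Next we subtract from \eqref{eq:3.6} the same identity at $\tau=0$:
\[
\int\big(\sa\nabla G^\flat(\cdot,y)-\nabla g_1(\cdot-y)\big)\cdot\nabla u\,dx
=-\int\big(\sa\nabla W_y-\nabla k_1(\cdot-y)\big)\cdot\nabla u\,dx.
\]
The right hand side depends only on $\nabla u$ in $B(y,2)$. Hence the left hand side is
unchanged when $u$ is replaced by $\eta((\cdot-y)/4)(u-c)$, where $c$ is the mean of $u$
on $B(y,4)$. The vector field on the left is bounded, so Poincar\'e's inequality bounds
the integral by $C\int_{B(y,4)}|\nabla u|$. Integrating in $y$ and using Lemma
\ref{Lemma:2.2}, we find
\[
\Big|\int(\sa\nabla U-\nabla U_0)\cdot\nabla u\,dx\Big|
\lesssim\int|\nabla u(x)|\,|f|(B(x,4))\,dx\lesssim E^{1/2}\|\nabla u\|_{L^2}.
\]
With $u=\overline U$ and $|\sa-I|\le1/2$, this gives $\|\nabla U\|_{L^2}^2\lesssim E$. Now
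\eqref{eq:3.7} yields $|\iint G^\flat\,df\,df|\lesssim E$.

Finally, $G-g=\eta\,(G-g)+G^\flat-g_1$, where $g$, $g_1$, $\eta$ are evaluated at $x-y$.
The first term is bounded by $Cw_1(x-y)$. Therefore
\[
\Big|\iint_{x\ne y}\big(G(x,y)-g(x-y)\big)\,df\,df\Big|\lesssim E,\qquad|\tau|\le\tau_0.
\]
This integral is holomorphic in $\tau$, and its $n$-th derivative at zero is $A_n[v]$.
Cauchy's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:1.1}]
Replace $\mu$ by its normalized restriction to a large ball. By dominated convergence,
$A_n[v]$ and $\cF_N$ tend to their original values as the radius tends to infinity. So we
may assume that $\mu$ has compact support.

It suffices to prove that, for $\|\nabla v\|_{L^\infty}\le1$ and every $\varepsilon>0$,
\begin{equation}\label{eq:3.8}
|A_n[v]|\le C^nn!\,(1+[v])^2\cE_\varepsilon(f).
\end{equation}
Indeed, take $\varepsilon=\lambda$ if $s\ge0$, and let $\varepsilon\to0$ if $s<0$. By Lemma
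\ref{Lemma:2.3}, we can then replace $\cE_\varepsilon(f)$ by $\cF_N$. For nonconstant $v$,
the two assertions of the theorem follow by applying the result to $v/\|v\|_*$ and to
$v/\|\nabla v\|_{L^\infty}$. For constant $v$ they are trivial.

By scaling, let $\varepsilon=1$. For $s=d-2$, \eqref{eq:3.8} is Lemma \ref{Lemma:3.3}. Let
$s\ne d-2$, and let $K_n(x,y)$ be the kernel of $A_n[v]$, set equal to zero on the diagonal.
Put $\zeta(z)=\eta(z/2)-\eta(z)$. Then $\zeta$ is supported in $1/2\le|z|\le2$, and
$\eta(z)+\sum_{\ell\ge1}\zeta(z/\ell)=1$. Choose a nonnegative
$\theta\in C_c^\infty(B(0,\sqrt d))$ with $\sum_{q\in\Z^d}\theta(\cdot-q)=1$. Since
$\nabla^ng$ is homogeneous of degree $-s-n$,
\begin{equation}\label{eq:3.9}
K_n(x,y)=\eta(x-y)K_n(x,y)
+\sum_{\ell\ge1}\sum_{q\in\ell\Z^d}\ell^{-s}G_n\big(Z_{\ell,q}(x),Z_{\ell,q}(y)\big),
\end{equation}
where
\[
G_n(z,a,z',a')=\theta(z)\,\zeta(z-z')\,\nabla^ng(z-z'):(a-a')^{\otimes n}.
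\]
The absolute values of the terms in \eqref{eq:3.9} add up to at most $C|K_n|$, so we can
integrate term by term.

By \eqref{eq:2.1}, the first term is bounded by $C^nn!\,w_1(x-y)$. The function $G_n$
vanishes unless $|z|,|z'|\le\kappa$. Moreover, $g(z+\tau a)$ is bounded and holomorphic for
small $|\tau|$ and for $(z,a)$ in a fixed complex neighborhood of
$\{1/2\le|z|\le2,\ |a|\le4\kappa\}$. By Cauchy's inequalities, $G_n$ satisfies the
hypothesis of Lemma \ref{Lemma:3.2} with $\Gamma=C^nn!$. That lemma, with $\Omega=\R^d$ and
$\ell_0=\infty$, gives \eqref{eq:3.8}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:1.2}]
We normalize $x_0=0$, $\varepsilon=1\le R$, and $\|v\|_*=1$. Constants in this proof may
depend on $n$. Let $\ell_0\in[4R,8R)$ be dyadic. Take $C_1=24\kappa+41$ and
$\Omega=B(0,C_1R)$. Then $E\le\cE$, and $\cQ$ contains every pair with $\ell\le\ell_0$ and
$|q|\le R+\kappa\ell$.

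Put $K'(x,y)=\nabla^ng_R(x-y):v(x)^{\otimes n}$. Then
\[
A_n[v]-\Cor_n[v]=\iint\big(K_n(x,y)-K'(x,y)-K'(y,x)\big)\,df(x)\,df(y),
\]
with the diagonal included. If $|x-y|>2R$, then $g_R=g$ near $x-y$, and one of $v(x)$,
$v(y)$ is zero. As $g$ is even, the integrand vanishes there. We may therefore multiply it
by $\eta((x-y)/\ell_0)$.

The kernel $\eta((x-y)/\ell_0)K_n(x,y)$ equals the right hand side of \eqref{eq:3.9} with the
sum restricted to $\ell<\ell_0$. The first term is supported in $\Omega\times\Omega$ and
bounded by $Cw_1(x-y)$. The term with index $(\ell,q)$ vanishes unless both $x$ and $y$ lie
within distance $\kappa\ell$ of $q$ and one of them lies in $B(0,R)$. Hence only pairs in
$\cQ$ occur. By Lemma \ref{Lemma:3.2}, this kernel contributes at most $C\cE$.

Let $a_0=v(0)/\ell_0$, so that $|a_0|\le1$. By the scaling relation in Lemma \ref{Lemma:2.1},
\[
\eta\Big(\frac{x-y}{\ell_0}\Big)K'(x,y)
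=\ell_0^{-s}G'\big(Z_{\ell_0,0}(x),Z_{\ell_0,0}(y)\big),
\]
where
\[
G'(z,a,z',a')=\eta(z)\,\eta(z-z')\,\nabla^ng_{R/\ell_0}(z-z'):(a+a_0)^{\otimes n}.
\]
Since $1/8\le R/\ell_0\le1/4$, Lemma \ref{Lemma:3.2} applies to $G'$ with $\Gamma\le C$. The
kernel $K'(y,x)$ gives the same integral. This proves \eqref{eq:1.5}.

For \eqref{eq:1.6}, note that $\nabla^nh:v^{\otimes n}=F\circ Z_{\ell_0,0}$ with
\[
F(z,a)=\eta\Big(\frac{\ell_0z}{2R}\Big)\,\eta(a)\,\ell_0^n\,
(\nabla^nh)(\ell_0z):(a+a_0)^{\otimes n}.
\]
We have $\|F\|_{C^L}\le C\sum_{j=n}^{n+L}R^j\|\nabla^jh\|_{L^\infty(B(0,2R))}$. The single term
$(\ell_0,0)$ in Lemma \ref{Lemma:3.1} gives
$|\Cor_n[v]|\le C\ell_0^{s/2}\|F\|_{C^L}\cE^{1/2}$, which is \eqref{eq:1.6}.
\end{proof}

\subsection{Proof of Corollary \ref{Corollary:1.1}}
If $|\tau|\|\nabla v\|_{L^\infty}\le1/8$, the map $x\mapsto x+\tau v(x)$ is injective. By
\eqref{eq:2.1}, the Taylor series in $\tau$ of $g(x-y+\tau(v(x)-v(y)))-g(x-y)$ converges with
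majorant $C|x-y|^{-s}$. Hence
\[
F_N(\tau)=F_N+\frac12\sum_{n\ge1}\frac{\tau^n}{n!}A_n[v].
\]
We estimate the terms with $n\ge k$ by \eqref{eq:1.4} and sum the geometric series. \qed

\subsection{Proof of Corollary \ref{Corollary:1.2}}
We have $|\nabla v|\lesssim|\cdot|^{-s-2}*\mu$ and $0<s+2<d$. Splitting the convolution at the
radius $\|\mu\|_{L^\infty}^{-1/d}$ gives
$\|\nabla v\|_{L^\infty}\lesssim\|\mu\|_{L^\infty}^{(s+2)/d}$. The components of $D^mv$ are
linear combinations of Riesz transforms of $D^{1-m}\mu$. Since $p>2$ and $(m-1)/d=1/p$, the
Hardy--Littlewood--Sobolev inequality gives
\[
[v]\lesssim\|\mu\|_{L^{p/2}}\le\|\mu\|_{L^\infty}^{1-2/p}=\|\mu\|_{L^\infty}^{(s+2)/d}.
\]
The claim follows from Theorem \ref{Theorem:1.1}. \qed

\subsection{Proof of Corollary \ref{Corollary:1.3}}
The upper bound is Theorem \ref{Theorem:1.1}. For the lower bound, observe that $A_n[v]$ and
$\cF_N$ scale in the same way. So $c_n(v)$ is unchanged when $v$ is replaced by
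$(v(x_0+\varepsilon x)-v(x_0))/\varepsilon$. If $v$ is differentiable at $x_0$ and
$Q=\nabla v(x_0)$, dominated convergence gives $c_n(Qx)\le c_n(v)$. The function
\[
Q\mapsto c_1(Qx)+c_2(Qx)^{1/2}
\]
is lower semicontinuous and homogeneous of degree one. It is thus enough to show that it
vanishes only at $Q=0$.

Suppose that $c_n(Qx)=0$, and let $K(z)=\nabla^ng(z):(Qz)^{\otimes n}$. For $N=1$ we get
$2K*\mu(x_1)=\int K*\mu\,d\mu$ for every $x_1$ and $\mu$. Thus $K*\mu$ is a constant equal to
twice itself, so it is zero. Since $\mu$ is arbitrary, $K=0$. For $n=1$ this means
$z\cdot Qz=0$ for all $z$. For $n=2$ we then have $K(z)=-|Qz|^2|z|^{-s-2}$, and so $Q=0$. \qed

\begin{thebibliography}{99}

\bibitem{CMM} R. R. Coifman, A. McIntosh, and Y. Meyer,
\emph{L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes
lipschitziennes}, Ann. of Math. \textbf{116} (1982), 361--387.

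\bibitem{CM} R. R. Coifman and Y. Meyer,
\emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{Do} J. R. Dorronsoro,
\emph{A characterization of potential spaces},
Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem{FS} C. Fefferman and E. M. Stein,
\emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{FGO} K. Fujiwara, V. Georgiev, and T. Ozawa,
\emph{Higher order fractional Leibniz rule},
J. Fourier Anal. Appl. \textbf{24} (2018), 650--665.

\bibitem{HRS1} E. Hess-Childs, M. Rosenzweig, and S. Serfaty,
\emph{A sharp commutator estimate for all Riesz modulated energies}, arXiv:2511.13461.

\bibitem{HRS2} E. Hess-Childs, M. Rosenzweig, and S. Serfaty,
\emph{Another look at regularity in transport-commutator estimates}, arXiv:2601.02326.

\bibitem{LS} T. Lebl\'e and S. Serfaty,
\emph{Fluctuations of two dimensional Coulomb gases},
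Geom. Funct. Anal. \textbf{28} (2018), 443--508.

\bibitem{Li} D. Li,
\emph{On Kato--Ponce and fractional Leibniz},
Rev. Mat. Iberoam. \textbf{35} (2019), 23--100.

\bibitem{NRS} Q.-H. Nguyen, M. Rosenzweig, and S. Serfaty,
\emph{Mean-field limits of Riesz-type singular flows},
Ars Inven. Anal. (2022), Paper No. 4.

\bibitem{RS} M. Rosenzweig and S. Serfaty,
\emph{Sharp commutator estimates of all order for Coulomb and Riesz modulated energies},
arXiv:2407.15650.

\bibitem{S1} S. Serfaty,
\emph{Mean field limit for Coulomb-type flows}, with an appendix by M. Duerinckx and
S. Serfaty, Duke Math. J. \textbf{169} (2020), 2887--2935.

\bibitem{S2} S. Serfaty,
\emph{Gaussian fluctuations and free energy expansion for Coulomb gases at any temperature},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 1074--1142.

\bibitem{St} E. M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
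Princeton University Press, 1970.

\end{thebibliography}

\end{document}
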